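\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[2]
 {\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}[#2]}
 {\end{repinner}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\prob}{\mathbb P}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\WA}{\mathrm{WA}}
\newcommand{\Hstd}{H_{\mathrm{std}}}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\dist}{dist}
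\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\codiam}{codiam}

\begin{document}
\title{Random series and Diophantine approximation in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Fishman, Simmons, and Urba\'nski on Diophantine approximation in infinite-dimensional Banach spaces. These include the prevalence of badly approximable points and the existence of an optimal Dirichlet function with no badly approximable points. One elementary estimate for random series yields the results for both cobounded and non-cobounded lattices.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}[\cite{FSU}]
Let $X$ be a complete metric space, let $\QQ\subset X$ be dense, and let $H$ be a positive function on $\QQ$, called the \emph{height}. We then call $(X,\QQ,H)$ a \emph{Diophantine space}.
\end{definition}

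Classical simultaneous approximation is the case $X=\R^d$, $\QQ=\Q^d$, in which the height of a point is the least common denominator of its coordinates. Fishman, Simmons, and Urba\'nski \cite{FSU} replaced $\Z^d\leq\R^d$ by a lattice in an infinite-dimensional Banach space, and found analogues of the theorems of Dirichlet, Khinchin, Jarn\'ik--Schmidt, and Jarn\'ik--Besicovitch. Our aim is to give simpler proofs of all six of their infinite-dimensional theorems \cite[\S1.4]{FSU}, in their full generality. No result of \cite{FSU} and no finite-dimensional approximation theorem is assumed.

{\bf Convention 1.} The main theorems are announced in \S\ref{subsectionmain} under the numbers they carry in the sections where they are proved.

{\bf Convention 2.} The letters $\psi$, $\phi$, $f$ denote functions from $(0,\infty)$ to itself, and $\psi\to0$ refers to the limit at infinity. For $s\geq0$ we put $\psi_s(q)=q^{-s}$.

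{\bf Convention 3.} We write $\HD$ for Hausdorff dimension and $\HH^f$ for Hausdorff measure with gauge $f$. Balls $B(x,r)$ are open.

\subsection{Dirichlet functions and optimality}
The terminology in this subsection and the next follows \cite{FSU}.

\begin{definition}
Fix a Diophantine space $(X,\QQ,H)$. We call $\psi$ a \emph{Dirichlet function} if each $x\in X$ is the limit of a sequence $(r_n)$ in $\QQ$ with $\dist(x,r_n)\leq C_x\psi(H(r_n))$ for some constant $C_x$. It is \emph{uniformly Dirichlet} if one constant serves for all $x$. A Dirichlet function $\psi$ is \emph{optimal} if $\phi/\psi\to0$ fails for every Dirichlet function $\phi$. The sets of \emph{badly} and \emph{well approximable} points are
\[
\BA_\psi=\Big\{x\in X:\inf_{r\in\QQ}\frac{\dist(x,r)}{\psi(H(r))}>0\Big\},\qquad \WA_\psi=X\setminus\BA_\psi .
\]
\end{definition}

Note that $\BA_\psi$ is an $F_\sigma$ set. The link with optimality is the following fact, which we recall together with its proof.

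\begin{proposition}[{\cite[\S2.1]{FSU}}]
\label{propositionoptimal}
Suppose that $\psi$ is nonincreasing and $\BA_\psi\neq\emptyset$. Then no Dirichlet function $\phi$ satisfies $\phi/\psi\to0$.
\end{proposition}
\begin{proof}
Let $x\in\BA_\psi$ and let $\phi$ be Dirichlet. There are $c,C>0$ and $r_n\to x$ with
$c\,\psi(H(r_n))\leq\dist(x,r_n)\leq C\phi(H(r_n))$.
The first inequality forces $H(r_n)\to\infty$, and $\phi/\psi\geq c/C$ along this sequence.
\end{proof}

\subsection{Lattices in Banach spaces}
For the rest of the paper, $X$ is an infinite-dimensional real Banach space, which need not be separable.

\begin{definition}
A subgroup $\Lambda\leq X$ is a \emph{lattice} if its linear span is dense and
$\varepsilon_\Lambda:=\inf\{\|p\|:p\in\Lambda,\ p\neq0\}>0$.
It is \emph{cobounded} if
$\codiam(\Lambda):=\sup_{x\in X}\dist(x,\Lambda)<\infty$,
and \emph{strongly discrete} if each ball contains only finitely many of its points.
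\end{definition}

For instance, the finitely supported integer sequences form a cobounded lattice in $c_0$ and a non-cobounded lattice in $\ell^2$. Given a lattice $\Lambda$, we work in the Diophantine space $(X,\Q\Lambda,\Hstd)$, where $\Hstd(r)$ is the least $q\in\N$ with $r\in\Lambda/q$.

\subsubsection{Prevalence}
The substitute for ``full measure'' in $X$ is due to Christensen \cite{Christensen} and to Hunt, Sauer, and Yorke \cite{HSY}. We state it in terms of random vectors.

\begin{definition}
A Borel set $S\subset X$ is \emph{prevalent} if there is a random vector $\xi$, with values in a compact subset of $X$, such that $\prob(\xi+v\in S)=1$ for every $v\in X$. The complement of $S$ is then called \emph{shy}, or \emph{Haar null}.
\end{definition}

\begin{proposition}[{cf. \cite[\S1.3]{FSU}}]
\label{propositiondimension}
If $S$ is prevalent, then $\HD(S)=\infty$.
\end{proposition}
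\begin{proof}
Let $\eta$ be independent of $\xi$ and uniformly distributed on the closed unit ball of a $d$-dimensional subspace. Both vectors have compact range, so Fubini's theorem applies. It gives first $\prob(\xi+\eta\in S)=1$, and then $\prob(x+\eta\in S)=1$ for some $x$. Hence $\HD(S)\geq d$ for every $d$.
\end{proof}

\subsection{Main theorems}
\label{subsectionmain}
The six statements below are due to Fishman, Simmons, and Urba\'nski \cite{FSU}.

\subsubsection{The non-cobounded case}
Here $\Lambda$ is a lattice with $\codiam(\Lambda)=\infty$.

\begin{reptheorem}{theoremDnon}{Dirichlet type}
The constant function $\psi_0$ is uniformly Dirichlet and optimal, although $\BA_{\psi_0}$ is empty.
\end{reptheorem}

\begin{reptheorem}{theoremKnon}{Khinchin and Jarn\'ik--Schmidt type}
Whenever $\psi\to0$, the set $\BA_\psi$ is prevalent and has infinite Hausdorff dimension.
\end{reptheorem}

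\begin{reptheorem}{theoremJnon}{Jarn\'ik--Besicovitch type}
{\rm(i)} Each of the sets $\WA_{\psi_s}$, $s\geq0$, has infinite Hausdorff dimension.

{\rm(ii)} If $\Lambda$ is not strongly discrete and $\psi$ is nonincreasing, then $\HH^f(\WA_\psi)=\infty$ for every nondecreasing $f$, and hence $\HD(\WA_\psi)=\infty$.
\end{reptheorem}

\subsubsection{The cobounded case}
Here $\Lambda$ is a lattice with $\codiam(\Lambda)<\infty$.

\begin{reptheorem}{theoremDco}{Dirichlet type}
Given $\varepsilon>0$, $x\in X$, and $q\in\N$, some $p\in\Lambda$ satisfies $\|x-p/q\|\leq(\codiam(\Lambda)+\varepsilon)/q$. The function $\psi_1$ is uniformly Dirichlet and optimal.
\end{reptheorem}

\begin{reptheorem}{theoremJco}{Jarn\'ik--Besicovitch type}
If $\psi$ is nonincreasing, then $\HH^f(\WA_\psi)=\infty$ for every nondecreasing $f$, and hence $\HD(\WA_\psi)=\infty$.
\end{reptheorem}

\begin{reptheorem}{theoremKco}{Khinchin and Jarn\'ik--Schmidt type}
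Badly approximable points for $\psi_1$ form a prevalent set, of infinite Hausdorff dimension.
\end{reptheorem}

\begin{remark}[Comparison with the original proofs]
We know of no proofs other than those in \cite[\S\S3--4]{FSU}, and we keep several of their ideas. These are the use of a random series with the Borel--Cantelli lemma, the grouping of denominators by a factorial, the separated unit vectors in the cobounded case, and the series $\sum p_n/q_n$ in Theorem \ref{theoremJnon}(ii). The deductions of Theorems \ref{theoremDnon}, \ref{theoremDco}, and \ref{theoremJco} are also essentially theirs. The simplification has three sources.
\begin{itemize}
\item[1.] In \cite{FSU} the $n$th term of the series is conditioned on the earlier terms. This controls partial sums, so each prevalence proof needs tail estimates, scales tuned to those estimates, and a further argument to pass to the limit. We condition on \emph{all} the other terms, and these steps disappear.
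\item[2.] In the non-cobounded case, \cite{FSU} constructs a segment that moves away from $\Lambda$ at almost unit speed and then estimates the separation of an arithmetic progression on it. We take one point from each of several level sets of the distance to the rescaled lattice. Such points are automatically separated.
\item[3.] The same conditioning proves both parts of Theorem \ref{theoremJnon}. In \cite{FSU}, part (i) rests on the Jarn\'ik--Besicovitch theorem in $\R^d$, and part (ii) on an inductive construction of a point that escapes a given cover.
\end{itemize}
\end{remark}

\section{Random series}
\label{sectionseries}

Rescaling the norm affects none of the main theorems, so we assume from now on that $\varepsilon_\Lambda=2$. Distinct points of $\Lambda/q$ are then at least $2/q$ apart. In particular $\Lambda/q$ is closed.

\begin{observation}
\label{observationBA}
Let $c>0$. If $\dist(x,\Lambda/q)\geq c\,\psi(q)$ for all large $q\in\N$, then $x\in\BA_\psi$.
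\end{observation}
\begin{proof}
Since $\Lambda/q\subset\Lambda/(kq)$ for all $k\in\N$, the point $x$ lies in none of the closed sets $\Lambda/q$. After decreasing $c$, the inequality therefore holds for every $q$.
\end{proof}

\begin{definition}
Let $\Gamma\leq X$ be a subgroup. A set $F\subset X$ is \emph{$\delta$-separated modulo $\Gamma$} if $\dist(x-y,\Gamma)\geq\delta$ for all distinct $x,y\in F$.
\end{definition}

Let $F_1,F_2,\ldots\subset X$ be nonempty finite sets whose radii $\rho_n:=\max_{x\in F_n}\|x\|$ are summable. The \emph{associated random series} is
\[
\xi=\sum_{n=1}^\infty\xi_n,
\]
where the $\xi_n$ are independent and $\xi_n$ is uniformly distributed on $F_n$. The series converges uniformly on the compact space $\prod_nF_n$, so the range of $\xi$ is compact.

\begin{lemma}
\label{lemmamain}
If $F_n$ is $2\delta$-separated modulo a subgroup $\Gamma$, then
\[
\prob\big(\dist(\xi+v,\Gamma)<\delta\big)\leq\frac1{\#F_n}\qquad\text{for every }v\in X.
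\]
\end{lemma}
\begin{proof}
Fix all the terms other than $\xi_n$, and put $w=v+\sum_{j\neq n}\xi_j$. If $x,y\in F_n$ are such that $x+w$ and $y+w$ are both at distance less than $\delta$ from $\Gamma$, then $\dist(x-y,\Gamma)<2\delta$, so $x=y$. Thus the event occurs for at most one value of $\xi_n$. Now apply Fubini's theorem.
\end{proof}

\begin{remark}
The principle behind Lemma \ref{lemmamain} is classical: in terms of L\'evy's concentration function, an independent sum is no more concentrated than any of its terms. The same conditioning shows that countable unions of shy sets are shy \cite{Christensen,HSY}, and it is closely related to Matou\v skov\'a's characterization of Haar null sets \cite{Matouskova}; see the survey \cite{ElekesNagy}. For another use of such series in the theory of Haar null sets, see \cite[\S6]{BanakhJablonska}.
\end{remark}

\section{The non-cobounded case}
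\label{sectionnon}

Throughout this section $\codiam(\Lambda)=\infty$, although this is needed only for the first two theorems.

\begin{theorem}[Khinchin and Jarn\'ik--Schmidt type]
\label{theoremKnon}
Whenever $\psi\to0$, the set $\BA_\psi$ is prevalent and has infinite Hausdorff dimension.
\end{theorem}
\begin{proof}
Choose positive integers $N_1<N_2<\cdots$ such that $\psi(q)\leq4^{-n}$ for $q\geq N_n$, and let $\Gamma_n=\Lambda/N_{n+1}!$.

Fix $n$. The function $\dist(\cdot,\Gamma_n)$ is continuous, unbounded, and zero at the origin. By the intermediate value theorem there are points $x_k$ with
\[
\dist(x_k,\Gamma_n)=2k\cdot4^{-n}\qquad(k=1,\ldots,2^n).
\]
After translating each $x_k$ by an element of $\Gamma_n$, we may assume that $\|x_k\|\leq2\dist(x_k,\Gamma_n)\leq4\cdot2^{-n}$. Let $F_n$ be the set of these $2^n$ points. For $j\neq k$ the triangle inequality gives
\[
\dist(x_j-x_k,\Gamma_n)\geq|\dist(x_j,\Gamma_n)-\dist(x_k,\Gamma_n)|\geq2\cdot4^{-n}.
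\]

Let $\xi$ be the random series associated with $(F_n)$, and let $v\in X$. By Lemma \ref{lemmamain},
\[
\prob\big(\dist(\xi+v,\Gamma_n)<4^{-n}\big)\leq2^{-n}.
\]
By the Borel--Cantelli lemma, almost surely only finitely many of these events occur. If the $n$th does not occur and $N_n\leq q<N_{n+1}$, then $\Lambda/q\subset\Gamma_n$ and so
\[
\dist(\xi+v,\Lambda/q)\geq4^{-n}\geq\psi(q).
\]
Observation \ref{observationBA} shows that $\xi+v\in\BA_\psi$ almost surely. Thus $\BA_\psi$ is prevalent, and Proposition \ref{propositiondimension} gives its dimension.
\end{proof}

It follows that the converse of Proposition \ref{propositionoptimal} fails.

\begin{theorem}[Dirichlet type]
\label{theoremDnon}
The constant function $\psi_0$ is uniformly Dirichlet and optimal, although $\BA_{\psi_0}$ is empty.
\end{theorem}
\begin{proof}
Density of $\Q\Lambda$ gives everything except optimality. Suppose that $\phi\to0$, and let $\psi(q)=\min\big(1,\sup_{t\geq q}\sqrt{\phi(t)}\big)$. Then $\psi$ is nonincreasing, $\psi\to0$, and $\phi/\psi\to0$. Theorem \ref{theoremKnon} gives $\BA_\psi\neq\emptyset$, so $\phi$ is not Dirichlet by Proposition \ref{propositionoptimal}.
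\end{proof}

We turn to well approximable points.

\begin{theorem}[Jarn\'ik--Besicovitch type]
\label{theoremJnon}
{\rm(i)} Each of the sets $\WA_{\psi_s}$, $s\geq0$, has infinite Hausdorff dimension.

{\rm(ii)} If $\Lambda$ is not strongly discrete and $\psi$ is nonincreasing, then $\HH^f(\WA_\psi)=\infty$ for every nondecreasing $f$, and hence $\HD(\WA_\psi)=\infty$.
\end{theorem}

Both parts come from combining Lemma \ref{lemmamain} with the standard mass distribution argument.

\begin{lemma}
\label{lemmamass}
Let $\psi$ be nonincreasing and $f$ nondecreasing. Let $q_1<q_2<\cdots$ be positive integers, each dividing the next, and let $F_n\subset\Lambda/q_n$ be nonempty finite sets with radii $\rho_n$. If
\begin{equation}
\label{conditions}
\sum_{j>n}\rho_j=o(\psi(q_n))\qquad\text{and}\qquad M_n:=\#F_n\cdot f(1/q_{n+1})\to\infty,
\end{equation}
then $\HH^f(\WA_\psi)=\infty$.
\end{lemma}
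\begin{proof}
Let $\xi$ be the associated random series and $\mu$ its law. The $n$th partial sum has height at most $q_n$ and lies within $o(\psi(q_n))$ of $\xi$. Since $\psi$ is nonincreasing, $\xi$ always belongs to $\WA_\psi$.

By Lemma \ref{lemmamain} with $\Gamma=\{0\}$, each ball of radius $1/q_n$ has $\mu$-measure at most $1/\#F_n$. As $\#F_n\geq M_n/f(1)\to\infty$, single points are $\mu$-null. A set $A$ with $1/q_{n+1}\leq\diam A<1/q_n$ lies in such a ball, whose measure is at most
\[
\frac1{\#F_n}=\frac{f(1/q_{n+1})}{M_n}\leq\frac{f(\diam A)}{M_n}.
\]
Therefore every countable cover $(A_i)$ of $\WA_\psi$ by sets of diameter less than $1/q_N$ satisfies $\sum_if(\diam A_i)\geq\inf_{n\geq N}M_n$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremJnon}]
(i) Let $\alpha>0$. Choose integers $t>\max(2s,1)$ and $d>2t\alpha$, and linearly independent vectors $b_1,\ldots,b_d\in\Lambda$. Put $q_n=4^{t^n}$, so that $q_{n+1}=q_n^t$, and
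\[
F_n=\Big\{\frac{k_1b_1+\cdots+k_db_d}{q_n}:k_1,\ldots,k_d\in\{1,\ldots,\sqrt{q_n}\}\Big\}.
\]
With $C=\sum_i\|b_i\|$ we have $\rho_n\leq Cq_n^{-1/2}$. Hence
\[
\sum_{j>n}\rho_j\leq2Cq_n^{-t/2}=o(q_n^{-s}),\qquad
\#F_n\cdot q_{n+1}^{-\alpha}=q_n^{d/2-t\alpha}\to\infty.
\]
This is \eqref{conditions} for $\psi=\psi_s$ and $f(u)=u^\alpha$. Thus $\HD(\WA_{\psi_s})\geq\alpha$ for every $\alpha$.

(ii) Choose $C$ such that $S=\Lambda\cap B(0,C)$ is infinite. Let $q_1=1$, and let $q_{n+1}$ be a multiple of $q_n$ with $q_{n+1}\geq\max(2q_n,n/\psi(q_n))$. Let $F_n$ be any finite subset of $S/q_n$ with at least $n/f(1/q_{n+1})$ elements. Then $\sum_{j>n}\rho_j\leq2C/q_{n+1}\leq2C\psi(q_n)/n$ and $M_n\geq n$, so \eqref{conditions} holds. The gauges $f(u)=u^\alpha$ give the statement on dimension.
\end{proof}

\section{The cobounded case}
\label{sectionco}

Throughout this section $\codiam(\Lambda)<\infty$. By Riesz's lemma, the infinite-dimensional space $X$ contains unit vectors $e_1,e_2,\ldots$ with $\|e_i-e_j\|\geq1/2$ for $i\neq j$. We fix such a sequence.

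\begin{theorem}[Khinchin and Jarn\'ik--Schmidt type]
\label{theoremKco}
Badly approximable points for $\psi_1$ form a prevalent set, of infinite Hausdorff dimension.
\end{theorem}
\begin{proof}
Let $\xi$ be the random series associated with $F_n=\{2^{-n-1}e_i:1\leq i\leq4^n\}$. Given $q\geq2$, choose $n$ with $2^{n-1}<q\leq2^n$. The difference of two distinct points of $F_n$ has norm between $1/(8q)$ and $1/q$, while nonzero points of $\Lambda/q$ have norm at least $2/q$. So $F_n$ is $1/(8q)$-separated modulo $\Lambda/q$. For any $v\in X$, Lemma \ref{lemmamain} gives
\[
\prob\Big(\dist(\xi+v,\Lambda/q)<\frac1{16q}\Big)\leq4^{-n}\leq\frac1{q^2}.
\]
By the Borel--Cantelli lemma and Observation \ref{observationBA}, $\xi+v\in\BA_{\psi_1}$ almost surely. Proposition \ref{propositiondimension} gives the dimension.
\end{proof}

The remaining two theorems are consequences of what we have proved.

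\begin{theorem}[Dirichlet type]
\label{theoremDco}
Given $\varepsilon>0$, $x\in X$, and $q\in\N$, some $p\in\Lambda$ satisfies $\|x-p/q\|\leq(\codiam(\Lambda)+\varepsilon)/q$. The function $\psi_1$ is uniformly Dirichlet and optimal.
\end{theorem}
\begin{proof}
Take $p\in\Lambda$ within $\codiam(\Lambda)+\varepsilon$ of $qx$. The points $p/q$ tend to $x$ as $q\to\infty$, and $1/q\leq\psi_1(\Hstd(p/q))$, so $\psi_1$ is uniformly Dirichlet. It is optimal by Theorem \ref{theoremKco} and Proposition \ref{propositionoptimal}.
\end{proof}

\begin{theorem}[Jarn\'ik--Besicovitch type]
\label{theoremJco}
If $\psi$ is nonincreasing, then $\HH^f(\WA_\psi)=\infty$ for every nondecreasing $f$, and hence $\HD(\WA_\psi)=\infty$.
\end{theorem}
\begin{proof}
Let $R=\codiam(\Lambda)+1$, and choose $p_i\in\Lambda$ with $\|p_i-6Re_i\|<R$. The $p_i$ are distinct and lie in $B(0,7R)$, so $\Lambda$ is not strongly discrete. The proof of Theorem \ref{theoremJnon}(ii) used no other hypothesis on the lattice, so it applies here.
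\end{proof}

\end{document}
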